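\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\Eb}{\mathsf{E}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Rca}{\bar{\mathcal{R}}}
\newcommand{\class}{\mathbb{C}(\alpha)}
\newcommand{\Ta}{T_{A_\alpha}}
\newcommand{\hT}{\widehat{T}_\alpha}

\begin{document}

\title{Optimality of the Mixture Shiryaev Rule\\ Without Stability Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Bayesian changepoint detection with dependent, non-identically distributed observations and an unknown post-change parameter. Tartakovsky (2018) proved first-order asymptotic optimality of the mixture Shiryaev rule under a law of large numbers for the log-likelihood ratio with an $r$-complete rate of convergence. We show that for a geometric prior with parameter $\rho$, the average delay of this rule is within $1/\rho$ of the optimum in every model and at every false alarm level. The constant is sharp. We characterize the priors for which the rule is first-order optimal in every model, and those for which it is optimal up to a bounded term. The corresponding results at a fixed parameter value need only a mild continuity condition on the parametrization. Finally, for priors with exponential tails we give necessary and sufficient conditions for the classical approximation to all moments of the delay. For heavy tails we replace $r$-complete convergence by a weaker rate, which is sharp.
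\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{} stream of observations $X_1,X_2,\dots$ follows a known law up to an unobserved time $\nu$. Afterwards it follows another law, indexed by an unknown parameter $\theta$. In the Bayesian formulation $\nu$ has a prior distribution, and one seeks a stopping time $T$ with small delay $T-\nu$ among those whose probability of false alarm (PFA) is at most $\alpha$.

For i.i.d.\ data, known $\theta$ and a geometric prior, Shiryaev~\cite{Shiryaev} solved this problem by thresholding the posterior probability of a change. Exact solutions have also been studied for Markov, periodic and hidden Markov models \cite{Yakir,Banerjee,FordHMM}. For general models the theory is asymptotic. Tartakovsky and Veeravalli~\cite{TV} proved that Shiryaev's rule minimizes the first $r$ moments of the delay, up to a factor $1+o(1)$ as $\alpha\to0$, if the normalized log-likelihood ratio (LLR) converges $r$-quickly to a positive constant. Tartakovsky~\cite{T17} weakened this to $r$-complete convergence. He then treated unknown $\theta$ by means of the mixture Shiryaev (MS) rule \cite[Theorem~1]{T18}. That theorem is our starting point.

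Subsequent work covers multiple streams~\cite{Tmulti}, local false alarm constraints~\cite{PT} and nonlinear growth of the LLR~\cite{TS}. These results are also of first order and also assume a form of complete convergence. Finer results use more structure. Fuh and Tartakovsky~\cite{FT} expand the delay for hidden Markov models by renewal theory. For independent data and minimax criteria, Fellouris and Sokolov~\cite{FS} obtain optimality up to a bounded term with finitely many alternatives, and Siegmund and Yakir~\cite{SY} identify the doubly logarithmic cost of a continuous parameter.

In this paper we separate two questions: whether the MS rule is nearly optimal, and how large its delay is. For a broad class of priors, which we determine exactly, the first question needs no law of large numbers. For geometric priors the error is moreover $O(1)$ on average over $\theta$ and $O(\log|\log\alpha|)$ at each regular $\theta$, compared with $o(|\log\alpha|)$ in~\cite{T18}. For the second question, we show that under exponential prior tails the approximation of~\cite{T18} holds for all moments exactly when suitable weak laws of large numbers hold.

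The main tool is a direct comparison of the MS rule with a postponed version of an arbitrary competitor. It is an elementary change of measure, related to the lower-bound arguments of Lai~\cite{Lai} and of~\cite{TV}. An early analogue of our additive bounds is Lorden's theorem~\cite{Lorden} that sequential tests which threshold the posterior risk have risk within $O(c)$ of the Bayes risk, where $c$ is the sampling cost.

Sections~\ref{sec:rule} and~\ref{sec:problem} define the rule and the criteria. Section~\ref{sec:opt} establishes optimality without stability conditions, and Section~\ref{sec:approx} treats the approximation to the delay. Examples and remarks are in Sections~\ref{sec:ex} and~\ref{sec:rem}. The theorems are proved in the Appendix.

\section{The Mixture Shiryaev Rule}\label{sec:rule}

Let $\Fc_n=\sigma(X_1,\dots,X_n)$. Write $\Pb_\infty$ for the law of the data without a change and $\Pb_{k,\theta}$ for their law when $\nu=k\ge0$ and the parameter is $\theta\in\Theta$. By a \emph{model} we mean any such family in which $\Pb_{k,\theta}$ has a jointly measurable density $LR_{k,n}(\theta)$ with respect to $\Pb_\infty$ on each $\Fc_n$, with $LR_{k,n}(\theta)=1$ for $n\le k$. The LLR is $\lambda_{k,n}(\theta)=\log LR_{k,n}(\theta)$.

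The prior probabilities $\pi_k$ of $\{\nu=k\}$, $k\ge0$, are positive. Any prior mass on negative times is merged into $\pi_0$, which does not alter the rule below. Put
\[
Q_n=\sum_{k\ge n}\pi_k,\qquad Q_\infty=0,\qquad H_n=-\log Q_n .
\]
Fix a probability measure $W$ on $\Theta$. Let $\Pb^\pi_\theta$ be the joint law of $\nu$ and the data for given $\theta$, and let $\Pb=\int\Pb^\pi_\theta\,dW(\theta)$. Expectations carry the same indices. The density of $\Pb$ with respect to $\Pb_\infty$ on $\Fc_n$ is
\begin{equation}\label{eq:M}
M_n=Q_n(1+S_n^W),\qquad
S_n^W=\frac1{Q_n}\sum_{k=0}^{n-1}\pi_k\int_\Theta LR_{k,n}(\vartheta)\,dW(\vartheta).
\end{equation}
The MS rule of~\cite{T18} is
\[
T_A=\inf\{n\ge1:S_n^W\ge A\},\qquad A>0 .
\]
When $\Theta$ is a single point, this is Shiryaev's rule.

\section{Optimization Problems}\label{sec:problem}

A detection rule is a stopping time $T$ with values in $\{1,2,\dots,\infty\}$. Randomized rules are covered by adjoining an independent variable to $X_1$. We have
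\[
\PFA(T)=\sum_k\pi_k\Pb_\infty(T\le k)=\Eb_\infty Q_T .
\]
For $0<\alpha<1$ let $\class=\{T:\PFA(T)\le\alpha\}$. Since $Q_n$ decreases,
\begin{equation}\label{eq:early}
\Pb_\infty(T\le n)\le\alpha/Q_n\qquad\text{for }T\in\class .
\end{equation}
From \eqref{eq:M} we get the known bound
\[
\PFA(T_A)\le\frac1{1+A}\sum_n\Eb_\infty[M_n;T_A=n]\le\frac1{1+A}.
\]
Thus $\Ta\in\class$ for $A_\alpha=(1-\alpha)/\alpha$.

For $r>0$ we use the three risks of~\cite{T18}:
\begin{gather*}
\Rc^r_{k,\theta}(T)=\Eb_{k,\theta}[(T-k)^r\mid T>k],\qquad
\Rca^r_{\pi,\theta}(T)=\Eb^\pi_\theta[(T-\nu)^r\mid T>\nu],\\
\Rc^r_{\pi,W}(T)=\Eb[(T-\nu)^r\mid T>\nu].
\end{gather*}
If $\Rc$ is one of them, write $\Rc_*(\alpha)=\inf_{T\in\class}\Rc(T)$. The MS rule is \emph{first-order optimal} for $\Rc$ if $\Rc(\Ta)\sim\Rc_*(\alpha)$ as $\alpha\to0$. For $r\ge1$, the \emph{excess} of $T\in\class$ is
\[
\Rc(T)^{1/r}-\Rc_*(\alpha)^{1/r}.
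\]
For the first two risks, the infimum includes rules designed with knowledge of $\theta$.

\section{Optimality of the Mixture Shiryaev Rule in Arbitrary Models}\label{sec:opt}

We use two conditions on the prior.

\smallskip\noindent $\mathbf P_1$. \emph{For all $\gamma>1$ and $m>0$, $Q_{\lceil\gamma n\rceil}/Q_n=O(n^{-m})$ as $n\to\infty$.}

\smallskip\noindent $\mathbf P_2$. \emph{For some integer $d\ge1$, $\sup_n Q_{n+d}/Q_n<1$.}

\smallskip
Condition $\mathbf P_2$ holds if the hazard rate $\pi_n/Q_n$ is bounded away from zero, and it implies $\mathbf P_1$. Condition $\mathbf P_1$ also holds if $H_n\sim cn^\beta$ for some $c,\beta>0$. It therefore covers all exponential tails allowed in~\cite{T18} and all Weibull tails, heavy or light. For $H_n=(\log(n+1))^\beta$ it holds exactly when $\beta>2$.

To work at a fixed $\theta$, we need $W$ to charge parameters that resemble $\theta$. Define
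\[
w_m(n)=W\Big\{\vartheta:\sup_{B\in\Fc_n}|\Pb^\pi_\vartheta(B)-\Pb^\pi_\theta(B)|\le n^{-m}\Big\}.
\]
Call $\theta$ \emph{regular} if for each $m>0$ there are $c,\kappa>0$ such that $w_m(n)\ge cn^{-\kappa}$ for all $n\ge1$. This is a prior-mass condition in the tradition of Schwartz~\cite{Schwartz}. It does not compare the post-change law with $\Pb_\infty$.

Every atom of $W$ is regular. By Pinsker's inequality, so is every $\theta\in\Theta\subset\mathbb R^p$ with the following two properties. First, the ball of radius $\delta$ about $\theta$ has $W$-measure at least a fixed power of $\delta$ for small $\delta$. Second, the Kullback--Leibler divergence between $\Pb_{k,\theta}$ and $\Pb_{k,\vartheta}$ on $\Fc_n$ is at most $Cn^b|\vartheta-\theta|^s$ for all $k$, $n$ and all $\vartheta$ near $\theta$, with constants $C,b,s>0$.

The following lemma compares the MS rule with any other rule.

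\begin{lemma}\label{lem:comp}
Let $T$ be a detection rule and let $\phi(t)\ge t$, $t\ge1$, be integers. In every model and for every prior,
\begin{equation}\label{eq:comp}
\Pb\big(T<\infty,\ T_A>\phi(T)\big)\le(1+A)\PFA(T)\sup_{t\ge1}\frac{Q_{\phi(t)}}{Q_t}.
\end{equation}
If $\theta$ is regular, then for every $m>0$
\begin{equation}\label{eq:comptheta}
\Pb^\pi_\theta\big(T<\infty,\ T_A>\phi(T)\big)
\le(1+A)\PFA(T)\sup_{t\ge1}\frac{Q_{\phi(t)}}{Q_t\,w_m(\phi(t))}+\sum_{t\ge1}\phi(t)^{-m}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
The event $B_t=\{T=t,\ T_A>\phi(t)\}$ belongs to $\Fc_{\phi(t)}$, and on it $M_{\phi(t)}<(1+A)Q_{\phi(t)}$. Hence
\[
\Pb(B_t)=\Eb_\infty[M_{\phi(t)};B_t]\le(1+A)\frac{Q_{\phi(t)}}{Q_t}\,Q_t\Pb_\infty(T=t).
\]
Summing over $t$ gives \eqref{eq:comp}. Next, $\Pb^\pi_\theta(B_t)\le\Pb^\pi_\vartheta(B_t)+\phi(t)^{-m}$ for all $\vartheta$ in a set of $W$-measure $w_m(\phi(t))$. Averaging over this set yields
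\[
\Pb^\pi_\theta(B_t)\le\Pb(B_t)/w_m(\phi(t))+\phi(t)^{-m},
\]
and summation gives \eqref{eq:comptheta}.
\end{IEEEproof}

Our first theorem is nonasymptotic.

\begin{theorem}\label{th:geom}
Let $0<\rho<1$ and $\pi_n/Q_n\ge\rho$ for all $n$, as for the geometric prior $\pi_n=\rho(1-\rho)^n$.

\noindent{\bf(i)} In every model, for all $\alpha\in(0,1)$, $T\in\class$ and integers $j\ge0$,
\[
\Pb(\Ta>T+j)\le(1-\rho)^j,\qquad
\Eb(\Ta-\nu)^+\le\Eb(T-\nu)^++\frac1\rho .
\]

\noindent{\bf(ii)} In every model, for $0<c<\rho$ and $A=\rho/c-1$,
\[
\PFA(T_A)+c\,\Eb(T_A-\nu)^+\le\inf_T\big\{\PFA(T)+c\,\Eb(T-\nu)^+\big\}+\frac c\rho .
\]

\noindent{\bf(iii)} The constant in (i) is sharp, whatever threshold is used. For the geometric prior, any $\varepsilon>0$ and each sufficiently small $\alpha$, there are a model and a rule $T\in\class$ such that every $T_A\in\class$ satisfies
\[
\Eb(T_A-\nu)^+\ge\Eb(T-\nu)^++1/\rho-\varepsilon .
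\]
\end{theorem}

The next theorem determines all priors for which optimality holds regardless of the model.

\begin{theorem}\label{th:priors}
{\bf(i)} Fix $r>0$. The MS rule is first-order optimal for $\Rc^r_{\pi,W}$, in every model and for every $W$, if and only if $\mathbf P_1$ holds.

\noindent{\bf(ii)} The excess of $\Ta$ for $\Rc^r_{\pi,W}$ is $O(1)$ as $\alpha\to0$, in every model and for every $W$ and $r\ge1$, if and only if $\mathbf P_2$ holds. The bound then depends only on $\pi$ and $r$.

If either condition fails, the corresponding property fails in some model with a single post-change law, for every choice of thresholds that meets the PFA constraint.
\end{theorem}

We now turn to the risks at a fixed parameter value, which are those of \cite[Theorem~1]{T18}.

\begin{theorem}\label{th:point}
Let $\mathbf P_1$ hold and let the model be arbitrary.

\noindent{\bf(i)} At every regular $\theta$, the MS rule is first-order optimal for $\Rca^r_{\pi,\theta}$ and for $\Rc^r_{k,\theta}$, for all $r>0$ and $k\ge0$.

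\noindent{\bf(ii)} If $\mathbf P_2$ holds and $r\ge1$, the excess of $\Ta$ for each of these risks is $O(\log|\log\alpha|)$ at every regular $\theta$, and $O(1)$ at every atom of $W$.

\noindent{\bf(iii)} Without any regularity, for all $r,\varepsilon>0$ and every family of rules $U_\alpha\in\class$,
\[
W\big\{\theta:\Rca^r_{\pi,\theta}(\Ta)>(1+\varepsilon)\Rca^r_{\pi,\theta}(U_\alpha)\big\}\to0\qquad\text{as }\alpha\to0 .
\]
\end{theorem}

Example~\ref{ex:loglog} shows that no rule can improve the order $\log|\log\alpha|$ in general. Example~\ref{ex:irregular} shows that regularity cannot be dropped from (i).

\section{Necessary and Sufficient Conditions for the Delay Approximation}\label{sec:approx}

In this section we assume, as in~\cite{T18}, that $H_n/n\to\mu\in[0,\infty)$. Fix $\theta$, not necessarily regular, and a number $0<I_\theta<\infty$. We ask when a family $U_\alpha\in\class$ satisfies
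\begin{equation}\label{eq:approx}
\Rc(U_\alpha)\sim\Rc_*(\alpha)\sim\Big(\frac{|\log\alpha|}{I_\theta+\mu}\Big)^r
\quad\text{for }\Rc=\Rca^r_{\pi,\theta}\text{ and }\Rc=\Rc^r_{k,\theta},\ k\ge0 .
\end{equation}
Besides $\Ta$ we consider the MS rule with a deterministic deadline,
\[
\hT=\min(T_{1/\alpha},N_\alpha),\qquad N_\alpha=\min\{n:Q_n\le\alpha^2/2\}.
\]
It lies in $\class$ because $\alpha/(1+\alpha)+\alpha^2/2\le\alpha$. Put
\[
G_n=\max_{1\le j\le n}\log M_j,\qquad
u_n(\varepsilon)=\Pb^\pi_\theta\big(G_{\nu+n}<(I_\theta-\varepsilon)n\big).
\]
Our conditions are two weak laws, with no rate of convergence.

\smallskip\noindent $\mathbf L_1$. \emph{For each $k$, $n^{-1}\lambda_{k,k+n}(\theta)\to I_\theta$ in $\Pb_{k,\theta}$-probability.}

\smallskip\noindent $\mathbf L_2$. \emph{For each $\varepsilon>0$, $u_n(\varepsilon)\to0$. Equivalently, $\Pb_{k,\theta}(G_{k+n}<(I_\theta-\varepsilon)n)\to0$ for all $k$ and $\varepsilon>0$.}

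\begin{theorem}\label{th:iff}
Let $\mu>0$.

\noindent{\bf(i)} Relation \eqref{eq:approx} holds with $U_\alpha=\hT$ for all $r>0$ if and only if $\mathbf L_1$ and $\mathbf L_2$ hold.

\noindent{\bf(ii)} For $W$-almost every $\theta$, the same equivalence is true with $U_\alpha=\Ta$.

\noindent{\bf(iii)} If $\theta$ is regular, \eqref{eq:approx} holds with $U_\alpha=\Ta$ for all $r>0$ if and only if $\mathbf L_1$ holds.
\end{theorem}

In particular, for a known post-change law and $\mu>0$, the $r$-quick and $r$-complete convergence of \cite{TV,T17} can be replaced by convergence in probability, and by nothing weaker. For heavy tails a rate is needed, and it depends on the prior.

\begin{theorem}\label{th:heavy}
Let $\mu=0$ and $r>0$.

\noindent{\bf(i)} Assume $\mathbf L_1$, $\mathbf L_2$ and, for every $\varepsilon>0$,
\begin{equation}\label{eq:rate}
\sum_{n=1}^Nn^{r-1}u_n(\varepsilon)=o(H_N^r)\qquad\text{as }N\to\infty .
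\end{equation}
Then \eqref{eq:approx} holds with $U_\alpha=\hT$ for all moments of order at most $r$. If the sums in \eqref{eq:rate} are bounded in $N$, it also holds with $U_\alpha=\Ta$.

\noindent{\bf(ii)} Suppose that $\liminf H_n/\log n>0$. Let $1\ge b_n\downarrow0$ be any sequence for which $\sum_{n\le N}n^{r-1}b_n$ is not $o(H_N^r)$. There is a model with a single post-change law such that, for all $k$,
\[
n^{-1}\lambda_{k,k+n}(\theta)\to I_\theta\quad\Pb_{k,\theta}\text{-a.s.},\qquad
\Pb_{k,\theta}\big(\lambda_{k,k+n}(\theta)\ne nI_\theta\big)\le b_n\quad(n\ge1),
\]
and yet $\limsup_{\alpha\to0}\Rc_*(\alpha)/|\log\alpha|^r>I_\theta^{-r}$ for $\Rc=\Rc^r_{0,\theta}$ and for $\Rc=\Rca^r_{\pi,\theta}$.
\end{theorem}

For example, if $H_n\sim n^\beta$ with $0<\beta<1$, then $u_n(\varepsilon)=o(n^{-r(1-\beta)})$ suffices. Among power rates, $r$-complete convergence requires decay faster than $n^{-r}$.

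Let us compare these hypotheses with those of \cite[Theorem~1]{T18}. That theorem assumes $\mathbf L_1$, a right-tail bound on the maximum of the LLR, $\sum_k\pi_k|\log\pi_k|^r<\infty$, and
\[
\Upsilon_{k,r}(\varepsilon)=\sum_nn^{r-1}\Pb_{k,\theta}\Big(\inf_{\vartheta\in\Gamma}\lambda_{k,k+n}(\vartheta)<(I_\theta-\varepsilon)n\Big)<\infty .
\]
Here $r\ge1$, and $\Gamma$ is a neighborhood of $\theta$, depending on $\varepsilon$, with $W(\Gamma)>0$. Its proof for $\Rca^r_{\pi,\theta}$ uses the last condition in the form $\sum_k\pi_k\Upsilon_{k,r}(\varepsilon)<\infty$. Since
\[
G_{k+n}\ge\log\pi_k+\log W(\Gamma)+\inf_{\vartheta\in\Gamma}\lambda_{k,k+n}(\vartheta),
\]
these assumptions give $\sum_nn^{r-1}u_n(2\varepsilon)<\infty$. They therefore imply both $\mathbf L_2$ and \eqref{eq:rate}.

\section{Examples}\label{sec:ex}

\begin{example}[\emph{Change to a Unit Root}]
Let $X_0=0$ and $X_n=\theta X_{n-1}\mathbf 1_{\{n>\nu\}}+\xi_n$, where the $\xi_n$ are i.i.d.\ standard normal. Take $W$ uniform on $\Theta=[-1,1]$. Since $\Eb_{k,\theta}X_j^2\le j$, the divergence between $\Pb_{k,\theta}$ and $\Pb_{k,\vartheta}$ on $\Fc_n$ is at most $n^2(\theta-\vartheta)^2/4$. Every $\theta$ is thus regular, and Theorem~\ref{th:point} applies on all of $[-1,1]$.

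At $\theta=1$, Donsker's theorem shows that $n^{-2}\lambda_{0,n}(1)$ converges in law to $\frac12\int_0^1B_t^2\,dt$, where $B$ is a Brownian motion. No deterministic normalization gives the LLR a positive constant limit, so the results of \cite{TV,T17,T18,TS} do not apply there.
\end{example}

\begin{example}[\emph{The Cost of an Unknown Parameter}]\label{ex:loglog}
Let $Q_n=e^{-\mu n}$ with $\mu>0$, let $\Theta=\{0,1\}^{\mathbb N}$, and let $W$ be the fair-coin measure. The $X_n$ are independent fair bits, except that $X_{2^j}=\theta_j$ whenever $j\ge1$ and $2^j>\nu$. Only $\lfloor\log_2n\rfloor$ coordinates of $\theta$ affect $\Fc_n$. Hence $w_m(n)\ge1/n$, and every $\theta$ is regular.

Here $\int\Pb_{0,\theta}\,dW(\theta)=\Pb_\infty$. Every $T\in\class$ has $\Eb_\infty e^{-\mu T}\le\alpha$, so Jensen's inequality gives
\[
\int\Rc^1_{0,\theta}(T)\,dW(\theta)\ge|\log\alpha|/\mu .
\]
Now let $N=\min\{n:2e^{-\mu n}/n\le\alpha\}$. For a given $\theta$, stop at $N$ if $X_{2^j}=\theta_j$ for all $j\ge1$ with $2^j\le N$, and otherwise never stop. This rule lies in $\class$, and its delay under $\Pb_{0,\theta}$ is
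\[
N=(|\log\alpha|-\log|\log\alpha|)/\mu+O(1).
\]
So every rule in $\class$ has $W$-average excess at least $\mu^{-1}\log|\log\alpha|-O(1)$ for $\Rc^1_{0,\theta}$. The MS rule is deterministic here, and it has such an excess at every $\theta$.
\end{example}

\begin{example}[\emph{An Irregular Parameter Value}]\label{ex:irregular}
Take a geometric prior and $W$ uniform on $[0,1]$. Let $X_n=(\eta,Y_n)$, where $\eta$ is a positive integer variable with infinite mean, independent of $(\nu,\theta)$. Before the change the $Y_n$ are fair bits, independent of each other and of $\eta$. After it $Y_n=1$, except that $Y_n=0$ when $\theta=0$ and $n\le\eta$.

At $\theta=0$ we have $\lambda_{k,k+n}(0)=n\log2$, and $M_n\ge\pi_j2^{n-j}$ for $n\ge j=\max(k,\eta)$. Thus $\mathbf L_1$ and $\mathbf L_2$ hold, and $\hT$ satisfies \eqref{eq:approx}. However, under $\Pb_{0,0}$ we have $S_n^W=0$ for $n\le\eta$, so $T_A$ has infinite mean. The deadline in Theorem~\ref{th:iff}(i) and the null set in Theorem~\ref{th:iff}(ii) are therefore needed.
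\end{example}

\section{Concluding Remarks}\label{sec:rem}

1. The prior does the work in Lemma~\ref{lem:comp}. Postponing a competitor reduces its PFA at a rate that does not depend on the model. The MS rule can lag behind a rule with a much smaller PFA only with small probability.

2. Theorem~\ref{th:geom}(ii) also sharpens \cite[Theorem~5]{T18} for a linear delay cost and a geometric prior. The error $o(c|\log c|)$ becomes $c/\rho$, with no stability or compactness assumption.

3. Theorem~\ref{th:geom}(i) allows $\rho$ to depend on $\alpha$, but it is informative only when $1/\rho$ is small relative to the optimal delay. It does not replace the results of~\cite{T18} for asymptotically flat priors. Also, \eqref{eq:rate} is sharp as a rate condition. We do not claim that it is necessary in each individual model.

\section*{Appendix: Proofs}

Throughout, $a=|\log\alpha|$. The letter $C$ denotes constants that may change from line to line but do not depend on $\alpha$ or on the competing rule.

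\begin{IEEEproof}[Proof of Theorem~\ref{th:geom}]
We have $Q_{t+j}\le(1-\rho)^jQ_t$. So \eqref{eq:comp} with $\phi(t)=t+j$ gives
\[
\Pb(T_A>T+j)\le(1+A)\PFA(T)(1-\rho)^j .
\]
We may assume that $\Eb(T-\nu)^+<\infty$ when comparing delays. Summing over $j\ge0$, we obtain
\[
\Eb(T_A-\nu)^+\le\Eb(T-\nu)^++(1+A)\PFA(T)/\rho .
\]
Taking $1+A=1/\alpha$ proves (i). Taking $1+A=\rho/c$ and using $\PFA(T_A)\le c/\rho$ proves (ii).

(iii) For small $\alpha$ set
\[
B=\frac1\alpha-2,\qquad p=\frac{\rho}{(1-\rho)B},\qquad z=\frac{(1-p)(1-\rho)B}{B+\rho}.
\]
Before the change the observations are i.i.d.\ Bernoulli$(p)$. After the change an observation equals $1$ if no $1$ has appeared yet, and otherwise it equals $0$ with conditional probability $z$. With $\mathcal L_n$ the one-step likelihood ratio,
\[
S^W_n=(S^W_{n-1}+\rho)\mathcal L_n/(1-\rho),\qquad S^W_0=0 .
\]
Let $\tau$ be the time of the first $1$. The statistic is $0$ before $\tau$, equals $B$ at $\tau$, and stays at $B$ until the next $1$. Moreover,
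\[
\PFA(\tau)=\sum_{n\ge1}p(1-p)^{n-1}(1-\rho)^n=\frac1{1+B}=\frac{\alpha}{1-\alpha}>\alpha .
\]
Hence $T_A\in\class$ forces $A>B$, and $T_A$ waits at least until the second $1$. Since $\tau=\nu+1$ on $\{\tau>\nu\}$,
\[
\Eb(T_A-\nu)^+\ge\Big(1-\frac\alpha{1-\alpha}\Big)\Big(1+\frac1{1-z}\Big)\to1+\frac1\rho\qquad\text{as }\alpha\to0 .
\]
Let $T=\tau+\zeta$, where $\zeta$ is an independent Bernoulli$(\alpha/\rho)$ variable. Then $\PFA(T)=(1-\alpha)\PFA(\tau)=\alpha$ and $\Eb(T-\nu)^+\le1+\alpha/\rho$. This proves (iii).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:point} and of sufficiency in Theorem~\ref{th:priors}]
Let $\Pb'$ be $\Pb$, $\Pb^\pi_\theta$ or $\Pb_{k,\theta}$ (with $\nu=k$), and let $\Rc$ be the corresponding risk. The functional $\|Y\|=(\Eb'|Y|^r)^{1/\max(1,r)}$ is subadditive, and $\|\gamma Y\|\le\gamma\|Y\|$ for $\gamma\ge1$. Put
\[
D(T)=\|(T-\nu)^+\|,\qquad V_\alpha=\inf_{T\in\class}D(T).
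\]
By the PFA constraint and \eqref{eq:early}, $\Pb'(T\le\nu)=O(\alpha)$ uniformly on $\class$. Therefore
\begin{equation}\label{eq:cond}
\Rc(T)=D(T)^{\max(1,r)}(1+O(\alpha))\qquad\text{uniformly on }\class .
\end{equation}
The deterministic rule $\min\{n:Q_n\le\alpha\}$ shows that $V_\alpha<\infty$, so we need only consider competitors with $D(T)<\infty$. By \eqref{eq:early} and absolute continuity on $\Fc_n$, we have $\sup_{T\in\class}\Pb'(T\le n)\to0$ for every $n$. Hence $V_\alpha\to\infty$. Probability bounds for $\Pb_{k,\theta}$ will follow from those for $\Pb^\pi_\theta$, since $\Pb_{k,\theta}\le\Pb^\pi_\theta/\pi_k$.

\emph{First-order optimality.} Assume $\mathbf P_1$ and fix $\gamma>1$. If $t\ge1$ and $n\ge\gamma t$, then $s=\lfloor n/\gamma\rfloor$ satisfies $s\ge t$, $s\ge n/(2\gamma)$ and $\lceil\gamma s\rceil\le n$. Thus for every $b>0$
\begin{equation}\label{eq:poly}
Q_n/Q_t\le Q_{\lceil\gamma s\rceil}/Q_s\le C_{b,\gamma}\,n^{-b}.
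\end{equation}
In particular, all moments of $\nu$ are finite.

Let $T\in\class$, and apply Lemma~\ref{lem:comp} with $A=A_\alpha$ and $\phi(t)=\lceil\gamma t\rceil+j$. For regular $\theta$ take $m=r+2$, and use \eqref{eq:poly} with $b=\kappa+r+1$. Since $\sum_{t\ge1}(t+j)^{-r-2}\le C(1+j)^{-r-1}$, in all three cases we obtain
\[
\Pb'(Z>j)\le C(1+j)^{-r-1},\qquad j\ge0,
\]
where $Z=(\Ta-\lceil\gamma T\rceil)^+$ on $\{T<\infty\}$ and $Z=0$ otherwise. So $\|Z\|\le C$. The inequality $\lceil\gamma T\rceil-\nu\le\gamma(T-\nu)^++1+(\gamma-1)\nu$ gives
\begin{equation}\label{eq:mult}
D(\Ta)\le\gamma D(T)+\|1+(\gamma-1)\nu\|+\|Z\| .
\end{equation}
Hence $D(\Ta)\le\gamma V_\alpha+C$. Let $\alpha\to0$ and then $\gamma\downarrow1$. With \eqref{eq:cond}, this proves Theorem~\ref{th:point}(i) and sufficiency in Theorem~\ref{th:priors}(i).

For Theorem~\ref{th:point}(iii), note that \eqref{eq:mult} with $T=U_\alpha$ holds under $\Pb^\pi_\theta$ for every $\theta$. Since $\int\Eb^\pi_\theta Z^r\,dW(\theta)=\Eb Z^r\le C$, its last term is bounded in $W$-probability. On the other hand, $D(U_\alpha)\to\infty$ at every $\theta$. Choosing $\gamma$ close to $1$ proves the claim.

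\emph{Additive bounds.} Assume $\mathbf P_2$ and $r\ge1$. Then $Q_{t+j}\le Ce^{-hj}Q_t$ for some $h>0$, and the deterministic rule gives $V_\alpha\le C(1+a)$. By \eqref{eq:cond}, it suffices to bound $D(\Ta)-V_\alpha$.

For $T\in\class$, inequality \eqref{eq:comp} gives $\Pb(\Ta>T+j)\le Ce^{-hj}$. So $D(\Ta)\le V_\alpha+C$ for $\Pb'=\Pb$, with $C$ depending only on $\pi$ and $r$. This proves sufficiency in Theorem~\ref{th:priors}(ii). The argument also applies at an atom $\theta$, because $\Pb^\pi_\theta\le\Pb/W(\{\theta\})$.

For a general regular $\theta$ take $m=r+2$, $K=\kappa/h$ and $\phi(t)=t+\lceil K\log t\rceil+j$. Then $\phi(t)\le(K+2)t(1+j)$, so
\[
\frac{Q_{\phi(t)}}{Q_t\,w_m(\phi(t))}\le Ct^{-\kappa}e^{-hj}\phi(t)^\kappa\le C(1+j)^\kappa e^{-hj}.
\]
By \eqref{eq:comptheta}, $\|(\Ta-T-\lceil K\log T\rceil)^+\|\le C$. Consequently
\[
D(\Ta)\le D(T)+K\|\log T\|+C .
\]
The bound $\log T\le\log x+T/x$ with $x=\|T\|$ gives $\|\log T\|\le\log\|T\|+1$. Choose $T$ with $D(T)\le V_\alpha+1$. Then $\|T\|\le D(T)+\|\nu\|=O(a)$, and $D(\Ta)\le V_\alpha+O(\log a)$.
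\end{IEEEproof}

\begin{IEEEproof}[Proof of necessity in Theorem~\ref{th:priors}]
Both parts use one construction, in which the observations are uninformative until a random time $\eta$.

Suppose we have integers $1=m_0<n_1<m_1<n_2<m_2<\cdots$ and numbers $1/2\ge\Delta_i\downarrow0$. Put
\[
\alpha_i=\pi_0Q_{m_i}/4,\qquad \ell_i=m_{i-1}+i,
\]
and define $p_i$ recursively by $Q_i\,p_1\cdots p_i=\pi_0Q_{m_i}$. Then $p_1<1$. We require
\begin{equation}\label{eq:req}
\Delta_iQ_{n_i}\le\alpha_i/2\quad(i\ge1),\qquad p_i\le2^{-i}\alpha_{i-1}\quad(i\ge2).
\end{equation}
The second requirement holds whenever each $n_i$ is large enough given the preceding choices.

Let $\eta\in\{m_0,m_1,\dots\}$ be independent of $\nu$, with $\Pb(\eta\ge m_i)=\Delta_i$ for $i\ge1$. Independently of $\eta$, let the $Y_n$ be independent Bernoulli$(p_n)$ variables before the change, and let $Y_n=1$ after it. We observe $X_n=(\eta,Y_n\mathbf 1_{\{n\ge\eta\}})$.

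We claim that $\PFA(T_A)\le\alpha_i$ implies $1+A>1/Q_{m_i}$. Indeed, on $\{\eta=1,\ Y_1=\dots=Y_i=1\}$ we have
\[
1+S_i^W\ge\frac{\pi_0}{Q_i\,p_1\cdots p_i}=\frac1{Q_{m_i}} .
\]
If $1+A\le1/Q_{m_i}$, then $T_A\le i$ on this event, so $\PFA(T_A)\ge\frac12Q_i\,p_1\cdots p_i=2\alpha_i$. This proves the claim. Since $1+S_n^W=1/Q_n$ for $n<\eta$, every $T_A\in\mathbb C(\alpha_i)$ satisfies $T_A\ge m_i$ on $\{\eta\ge m_i\}$. Thus
\begin{equation}\label{eq:slow}
\Rc^r_{\pi,W}(T_A)\ge\Delta_i\Eb[((m_i-\nu)^+)^r].
\end{equation}

Define $T=n_i$ on $\{\eta\ge m_i\}$, and $T=\inf\{n\ge\max(\eta,i+1):Y_n=1\}$ otherwise. By \eqref{eq:req},
\[
\PFA(T)\le\Delta_iQ_{n_i}+\sum_{n>i}p_n\le\alpha_i .
\]
On $\{\eta<m_i\}$ we have $T\le\max(m_{i-1},i+1,\nu+1)$, so the delay is at most $\ell_i$. Hence
\begin{equation}\label{eq:fast}
\Rc^r_{\pi,W}(T)\le\frac{\Delta_i\Eb[((n_i-\nu)^+)^r]+\ell_i^r}{1-\alpha_i}.
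\end{equation}

(i) If $\mathbf P_1$ fails, there is $\gamma>1$ such that $Q_{\lceil\gamma n\rceil}\ge n^{-r/2}Q_n$ for infinitely many $n$. For otherwise, given $\gamma>1$ and an integer $j$, we could iterate the reverse inequality $j$ times with a multiplier in $(1,\gamma^{1/j})$. This would give $Q_{\lceil\gamma n\rceil}\le n^{-jr/2}Q_n$ for large $n$, and hence $\mathbf P_1$.

Choose the $n_i$ among these integers, and set $m_i=\lceil\gamma n_i\rceil$ and $\Delta_i=\pi_0n_i^{-r/2}/8$. If $n_i$ grows fast enough, then \eqref{eq:req} holds and $\ell_i^r=o(\Delta_in_i^r)$. By dominated convergence, $\Eb[((n-\nu)^+)^r]\sim n^r$. So the ratio of the right sides of \eqref{eq:slow} and \eqref{eq:fast} tends to $\gamma^r>1$.

(ii) Suppose $\mathbf P_2$ fails. Then there are $n_i,d_i\to\infty$ with
\[
Q_{n_i+d_i}\ge Q_{n_i}/3,\qquad n_iQ_{n_i}=o(d_i).
\]
To see this, suppose first that $nQ_n$ is bounded. For every $d$ the supremum of $Q_{n+d}/Q_n$ equals $1$ and is not attained, which gives the required sequences. If $nQ_n$ is unbounded, then $Q_{2n}\ge Q_n/3$ infinitely often, since otherwise $Q_{2^j}=O(3^{-j})$. In that case take $d_i=n_i$.

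Set $m_i=n_i+d_i$ and $\Delta_i=\pi_0d_i^{-1/2}/24$. Along a sufficiently sparse subsequence, \eqref{eq:req} holds and $\ell_i=o(\Delta_id_i)$. For $r=1$, the right sides of \eqref{eq:slow} and \eqref{eq:fast} differ by at least
\[
\Delta_id_i\Pb(\nu\le n_i)-2\alpha_i\Delta_in_i-2\ell_i=(1-o(1))\Delta_id_i\to\infty .
\]
The excess is therefore unbounded.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:iff}]
Write $I=I_\theta$ and $J=I+\mu$. For $B\in\Fc_{k+n}$ and real $x$, a change of measure gives
\begin{equation}\label{eq:com}
\Pb_{k,\theta}(B)\le e^{xn}\Pb_\infty(B)+\Pb_{k,\theta}(\lambda_{k,k+n}(\theta)>xn).
\end{equation}

\emph{Lower bound.} This step uses only $\mathbf L_1$ and is valid for $\mu\ge0$. Let $0<\varepsilon<1$ and $T\in\class$. Take $n=\lfloor(1-\varepsilon)a/J\rfloor$, $x=I+\varepsilon J$ and $B=\{T\le k+n\}$. By \eqref{eq:early}, the first term on the right of \eqref{eq:com} is at most $\exp(-\varepsilon^2a+o(a))$. Hence
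\begin{equation}\label{eq:lb}
\sup_{T\in\class}\Pb_{k,\theta}\big(T\le k+(1-\varepsilon)a/J\big)\to0 .
\end{equation}
Markov's inequality, together with Fatou's lemma for the sum over $k$, now gives $\liminf\Rc_*(\alpha)/a^r\ge J^{-r}$ for all the risks in \eqref{eq:approx}.

\emph{Sufficiency.} Assume $\mathbf L_1$ and $\mathbf L_2$. Fix $\varepsilon>0$ and $0<\delta<I$, and put
\[
n=\lceil(1+\varepsilon)a/J\rceil,\qquad n'=\lfloor n(I-\delta)/(I+2\delta)\rfloor .
\]
The process $M_j$ is a nonnegative $\Pb_\infty$-martingale with mean one, so $\Pb_\infty(G_j\ge y)\le e^{-y}$. Applying \eqref{eq:com} at time $k+n'$ with $x=I+\delta$, we get $\Pb_{k,\theta}(G_{k+n'}\ge(I+2\delta)n')\to0$. By $\mathbf L_2$, with probability tending to one,
\[
G_{k+n'}<(I-\delta)n\le G_{k+n}.
\]
On this event some $j\in(k+n',k+n]$ satisfies
\[
\log(1+S_j^W)=\log M_j+H_j\ge(I-\delta)n+H_{k+n'} .
\]
The right side divided by $n$ tends to $(I-\delta)(1+\mu/(I+2\delta))$, which exceeds $J/(1+\varepsilon)$ for small $\delta$. Hence $\Pb_{k,\theta}(T_{1/\alpha}\le k+n)\to1$.

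Both $\hT$ and $\Ta$ lie in $\class$ and are at most $T_{1/\alpha}$. By \eqref{eq:lb}, for either choice of $U_\alpha$ we have $(U_\alpha-\nu)^+/a\to1/J$ in probability under each $\Pb_{k,\theta}$, and hence under $\Pb^\pi_\theta$. Since $\hT\le N_\alpha\sim2a/\mu$, bounded convergence proves sufficiency in (i).

For (ii), put $\xi=\sup_{n\ge0}(-\log M_n)$, where $M_0=1$. With $\sigma=\inf\{n:M_n<e^{-y}\}$, $y\ge0$,
\[
\Pb(\xi>y)=\sum_n\Eb_\infty[M_n;\sigma=n]\le e^{-y}.
\]
So for $W$-almost every $\theta$, all moments of $\xi$ are finite under $\Pb^\pi_\theta$ and under each $\Pb_{k,\theta}$. Choose $h>0$ such that $H_n\ge hn$ for all $n$. Then $\log(1+S_n^W)\ge hn-\xi$, so $\Ta\le1+(a+\xi)/h$. Dominated convergence proves sufficiency in (ii).

For (iii), assume $\mathbf L_1$ and apply (i) with $W$ replaced by the point mass at $\theta$. For that measure $\mathbf L_2$ follows from $\mathbf L_1$, because $M_{k+n}\ge\pi_kLR_{k,k+n}(\theta)$. This gives $\Rc_*(\alpha)\sim(a/J)^r$, a statement that does not involve $W$. Since $\mu>0$ implies $\mathbf P_1$, Theorem~\ref{th:point}(i) yields \eqref{eq:approx}.

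\emph{Necessity.} Let \eqref{eq:approx} hold for $r=1,2$ with either choice of $U_\alpha$. Then $U_\alpha/a\to1/J$ in $L^2(\Pb_{k,\theta})$. Since $N_\alpha/a\to2/\mu>1/J$, the rule stops by crossing its threshold with probability tending to one. Fix $0<\varepsilon<I$.

First choose $\alpha$ so that $a=(J-\varepsilon/2)n$, and let $n\to\infty$. The event $B=\{U_\alpha\le k+n\}$ has $\Pb_{k,\theta}$-probability tending to one. A threshold crossing by time $k+n$ gives
\[
G_{k+n}\ge a-H_{k+n}=(I-\varepsilon/2+o(1))n,
\]
which proves $\mathbf L_2$. Also, by \eqref{eq:early}, $e^{(I-\varepsilon)n}\Pb_\infty(B)\le e^{-\varepsilon n/2+o(n)}$. So \eqref{eq:com} implies $\Pb_{k,\theta}(\lambda_{k,k+n}(\theta)>(I-\varepsilon)n)\to1$.

Next choose $a=(J+\varepsilon/2)n$, and put $B_n=\{\lambda_{k,k+n}(\theta)>(I+\varepsilon)n\}$. Let $\sigma=k+n$ on $B_n$ and $\sigma=\infty$ otherwise. For large $n$,
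\[
\PFA(\sigma)\le Q_{k+n}e^{-(I+\varepsilon)n}\le\alpha/2,
\]
so $T=\min(\sigma,U_{\alpha/2})\in\class$. The $L^2$ convergence gives
\[
\frac{\Rc^1_{k,\theta}(T)}a=\frac1J-\Big(\frac1J-\frac1{J+\varepsilon/2}\Big)\Pb_{k,\theta}(B_n)+o(1).
\]
By \eqref{eq:approx}, the left side is at least $1/J-o(1)$. Hence $\Pb_{k,\theta}(B_n)\to0$, and $\mathbf L_1$ follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:heavy}]
Write $I=I_\theta$. For a nonnegative integer variable $Y$,
\begin{equation}\label{eq:tail}
\Eb Y^r=\sum_{n\ge0}[(n+1)^r-n^r]\,\Pb(Y>n).
\end{equation}
For $n\ge1$ the bracket lies between $rn^{r-1}/2$ and $r2^rn^{r-1}$.

(i) The lower bound was proved above. Fix $0<\varepsilon<I$ and put $n_0=\lceil\log(1+1/\alpha)/(I-\varepsilon)\rceil$. If $n\ge n_0$ and $T_{1/\alpha}>\nu+n$, then $G_{\nu+n}<\log(1+1/\alpha)\le(I-\varepsilon)n$. So \eqref{eq:tail} gives
\[
\Eb^\pi_\theta[((\hT-\nu)^+)^r]\le n_0^r+r2^r\sum_{n=1}^{N_\alpha-1}n^{r-1}u_n(\varepsilon).
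\]
Since $H_{N_\alpha-1}<2a+\log2$, the sum is $o(a^r)$ by \eqref{eq:rate}. Under $\Pb_{k,\theta}$ the same bound holds with $u_n(\varepsilon)/\pi_k$ in place of $u_n(\varepsilon)$. Letting $\varepsilon\downarrow0$ proves the assertion for order $r$, and Jensen's inequality gives the lower orders. For $\Ta$ the same inequality holds with the full series, which is then a finite constant.

(ii) Let $\eta\ge1$ be independent of $\nu$, with $\Pb(\eta>n)=b_n$. Independently of $\eta$, let the $Y_n$ be independent fair bits before the change, and let $Y_n=1$ after it. We observe $X_n=\eta$ for $n<\eta$ and $X_n=(\eta,Y_1,\dots,Y_n)$ for $n\ge\eta$. Under $\Pb_{k,\theta}$,
\[
\lambda_{k,k+n}(\theta)=n\log2\cdot\mathbf 1_{\{\eta\le k+n\}} .
\]
The stated properties of the LLR thus hold with $I=\log2$.

Let $N\to\infty$ along a sequence on which $\sum_{n\le N}n^{r-1}b_n\ge cH_N^r$ for some $c>0$. Set $\alpha=Q_N(N+1)^{-r}$. The assumption on the prior gives $a\le CH_N$. The measures $\Pb_{0,\theta}$ and $\Pb_\infty$ agree on $\Fc_n$-measurable subsets of $\{\eta>n\}$. So by \eqref{eq:early}, every $T\in\class$ satisfies
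\[
\Pb_{0,\theta}(T>n)\ge b_n-(N+1)^{-r},\qquad 1\le n\le N .
\]
In \eqref{eq:tail}, use \eqref{eq:lb} for $n\le n_1=\lfloor(1-\varepsilon)a/I\rfloor$ and the last bound for $n_1<n\le N$. Since $b_n\to0$, we have $\sum_{n\le n_1}n^{r-1}b_n=o(a^r)$. Therefore, uniformly in $T\in\class$,
\[
\Eb_{0,\theta}T^r\ge(1-o(1))n_1^r+\frac r2\,cH_N^r-o(a^r)
\ge\big((1-\varepsilon)^rI^{-r}+c'-o(1)\big)a^r,
\]
where $c'>0$ does not depend on $\varepsilon$. Letting $\varepsilon\downarrow0$ proves the claim for $\Rc^r_{0,\theta}$. For $\Rca^r_{\pi,\theta}$, combine this bound with \eqref{eq:lb} for $k\ge1$ and apply Fatou's lemma. Along the chosen sequence, $\liminf\Rc_*(\alpha)/a^r\ge I^{-r}+\pi_0c'$.
\end{IEEEproof}

\end{document}
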